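\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\dif{{\rm d}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mT{{\mathbb T}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\1{{\bf 1}}
\allowdisplaybreaks

\begin{document}

\title[Lyapunov exponents in the averaging principle]{Lyapunov exponents in the averaging principle for multiscale stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the averaged equation predicts the stability of a slow-fast system. We consider a finite dimensional slow diffusion fully coupled to a fast stochastic partial differential equation whose frozen dynamics has a negative Lyapunov exponent. The answer depends on one number $\kappa_*$, the critical moment of the linearized frozen equation. If $\kappa_*>1$, the top Lyapunov exponent $\lambda^\eps$ of the system is governed in the limit by the averaged equation. If $\kappa_*<1$, then $\lambda^\eps=\eps^{\kappa_*-1+o(1)}\to+\infty$, whatever the averaged equation is. The second case occurs for reaction-diffusion systems with smooth bounded coefficients and additive space-time white noise. Thus the frozen and the averaged equations can both be stable while the system becomes arbitrarily chaotic as the time scales separate.
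\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a separable Hilbert space and $\mT^m=(\mR/2\pi\mathbb Z)^m$. We study the slow-fast system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\dif X^\eps_t=F(X^\eps_t,Y^\eps_t)\dif t+\dif W^1_t,&&X^\eps_0=x\in\mT^m,\\
&\dif Y^\eps_t=\eps^{-1}BY^\eps_t\dif t+\eps^{-1}G(X^\eps_t,Y^\eps_t)\dif t+\eps^{-1/2}\dif W^2_t,&&Y^\eps_0=y\in H.
\end{aligned}\right.
\end{equation}
Here $B$ is a negative self-adjoint operator, $W^1$ is a standard Brownian motion, $W^2$ is an independent cylindrical Wiener process on $H$, and $0<\eps\ll1$. Two simpler equations are attached to (\ref{sys}). The frozen equation is
\begin{equation}\label{froz}
\dif Y^x_t=BY^x_t\dif t+G(x,Y^x_t)\dif t+\dif W^2_t,\qquad Y_0^x=y.
\end{equation}
If $\mu^x$ is its invariant measure, the averaged equation is
\begin{equation}\label{ave}
\dif\bar X_t=\bar F(\bar X_t)\dif t+\dif W^1_t,\qquad \bar F(x):=\int_HF(x,y)\mu^x(\dif y).
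\end{equation}

The convergence of $X^\eps$ to $\bar X$ goes back to Khasminskii \cite{Kh}. For stochastic partial differential equations (SPDEs) it was proved by Cerrai and Freidlin \cite{CF} and Cerrai \cite{Ce}, and rates and fluctuations were studied in \cite{Br,Ce2,WR}. R\"ockner, Xie and Yang \cite{RXY} used the Poisson equation in Hilbert space to obtain the strong order $1/2$ and the normal deviations for fully coupled SPDEs with H\"older coefficients. For finite dimensional systems, convergence in law is now known to hold uniformly in time, and the invariant measures converge as well; see Crisan et al.\ \cite{CDG} and Xie and Zhang \cite{XZ}.

These results concern one trajectory or its law. A reduced model, for instance in Hasselmann's approach to climate \cite{Ar}, is also meant to tell us about predictability: do two nearby solutions driven by the same noise come together or separate? This is measured by the top Lyapunov exponent, which we denote by $\lambda^\eps$, $\lambda(x)$ and $\bar\lambda$ for (\ref{sys}), (\ref{froz}) and (\ref{ave}). If the fast motion is chaotic, the averaged equation can be misleading. De Simoi, Liverani, Poquet and Volk \cite{DLPV} showed that, for an expanding fast map, the central exponent can be positive at a sink of the averaged equation. We consider the opposite situation, $\lambda(x)<0$ for all $x$, where one would expect $\lambda^\eps\to\bar\lambda$.

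We show that this expectation is right on one side of a sharp threshold and wrong on the other. Let $\kappa(x)$ be the supremum of those $p$ for which the $p$-th moment of the linearization of (\ref{froz}) decays exponentially, and put $\kappa_*=\min_x\kappa(x)$. Under non-degeneracy conditions on the derivatives of $F$ and $G$, {\bf Theorem \ref{main1}} gives
$$
\limsup_{\eps\to0}\lambda^\eps\le\bar\lambda\quad\text{if }\kappa_*>1,\qquad\qquad
\lambda^\eps=\eps^{\kappa_*-1+o(1)}\to+\infty\quad\text{if }\kappa_*<1.
$$
In the first case $\lambda^\eps\to\bar\lambda$ whenever the averaged projective process is uniquely ergodic, and in particular when $m=1$. In {\bf Theorem \ref{main2}} we verify the conditions for stochastic reaction-diffusion systems and construct such a system with $\lambda(x)<0$, $\bar\lambda<0$ and $\kappa_*<1$. As far as we know, neither statement was known for nonlinear fully coupled systems, even when $H$ is finite dimensional. The second one is also a criterion for chaos in SPDEs with additive noise. Positive exponents are difficult to establish for such equations; see \cite{BBP} for finite dimensional models and the recent preprint \cite{NS} for the Navier--Stokes equations. A different slow-fast limit of Lyapunov exponents, in which a slow Ornstein--Uhlenbeck process drives a linear fast equation, is studied by Hairer and Stacy \cite{HS}.

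The mechanism can be seen from the Poisson equation. Let $J^x_t$ be the derivative of $Y^x_t$ with respect to $y$. The gradient of the Poisson corrector for $F-\bar F$ in a direction $\eta$ is the time integral of $\mE[D_yF(x,Y^x_t)J^x_t\eta]$. A tangent vector of (\ref{sys}) feels instead the pathwise integral
\begin{equation}\label{defS}
S^x(y,\eta):=\int_0^\infty D_yF(x,Y^x_t)J^x_t\eta\,\dif t,
\end{equation}
which we call the response. When $\kappa(x)<1$, the response has a tail of index $\kappa(x)$ and no mean. In each unit of fast time, a slow perturbation then receives a kick of its own size with probability about $\eps^{\kappa(x)}$. A kick may enlarge the perturbation or cancel it, and the main difficulty is the sign of the net effect. We prove that the kicks are asymptotically symmetric with an exact power law. The sign then comes from
\begin{equation}\label{cot}
\int_0^\infty\log|1-t^2|\,\frac{\dif t}{t^{1+\kappa}}=\frac\pi\kappa\cot\frac{\pi\kappa}2>0,\qquad0<\kappa<1.
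\end{equation}

The closest earlier result is the power singularity of the Lyapunov exponent predicted by Derrida and Hilhorst \cite{DH} and proved by Genovese, Giacomin and Greenblatt \cite{GGG}. It concerns independent $2\times2$ matrices with positive entries, so that no cancellation occurs. Here the operators are infinite dimensional, have no sign, and are generated by a nonlinear process which itself depends on $\eps$. We borrow the idea of power tails from Kesten \cite{Ke} and Goldie \cite{Go}, the homogeneous eigenfunctions from Baxendale and Stroock \cite{BS} and Guivarc'h and Le Page \cite{GL}, a Liouville argument from Choquet and Deny \cite{CD}, and invariant cones from the theory of inertial manifolds \cite{MS}. The versions that we need are proved below.

Section 2 contains the assumptions and the main results. Section 3 studies the linearized frozen equation and Section 4 the tail of the response. Theorem \ref{main1} is proved in Section 5 and Theorem \ref{main2} in Section 6.

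\vspace{1mm}
{\bf Notations:} We write $|\cdot|$ for the norms of $\mR^m$, $H$ and $\mR^m\times H$, and $\|\cdot\|$ for operator norms. We put
$$
\|\eta\|_*:=|(-B)^{1/2}\eta|,\qquad V(y):=e^{|y|},\qquad w_p(y,\eta):=V(y)|\eta|^p.
$$
Positive constants $c,C$ may change from line to line and do not depend on $\eps$.

\section{Statement of the main results}

\subsection{Assumptions and preliminaries}

\noindent{\bf (A1):} $Be_n=-\beta_ne_n$ for an orthonormal basis $\{e_n\}$ and $0<\beta_1\le\beta_2\le\cdots$. If $\dim H=\infty$, then $\sum_n\beta_n^{-a}<\infty$ for some $a<1$, and $\sup_n(\beta_{n+1}-\beta_n)=\infty$.

\vspace{1mm}
\noindent{\bf (A2):} The map $\Phi=(F,G)$ is bounded and G\^ateaux differentiable with bounded derivative. For $z,z'\in\mT^m\times H$,
$$
|(D\Phi(z)-D\Phi(z'))(\xi,\eta)|\le C|z-z'|\,(|\xi|+\|\eta\|_*).
$$

Put $L(x,y):=B+D_yG(x,y)$. Let $\Gamma_x$ be the set of finite products of the operators $e^{tL(x,y)}$ with $t>0$ and $y\in H$.

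\vspace{1mm}
\noindent{\bf (A3):} For every $x\in\mT^m$:
\begin{enumerate}
\item[(i)] the only closed subspaces invariant under $\Gamma_x$ are $\{0\}$ and $H$;
\item[(ii)] for some $y$ and some real $\omega\ne0$, the operators $e^{-\omega t}e^{tL(x,y)}$ converge in norm, as $t\to\infty$, to a rank one projection $\eta\mapsto e^*(\eta)e$;
\item[(iii)] there is no bounded $T:H\to\mR^m$ with $D_yF(x,y)=TL(x,y)$ on $\cD(B)$ for all $y$;
\item[(iv)] there are no $\xi\neq0$ and $r\in\cD(B)$ with $L(x,y)r+D_xG(x,y)\xi=0$ for all $y$.
\end{enumerate}
Conditions (i) and (ii) are the usual irreducibility and proximality conditions for random matrix products. Conditions (iii) and (iv) say that neither coupling can be removed by a linear change of tangent variables.

Under (A1) and (A2), both (\ref{sys}) and (\ref{froz}) have unique mild solutions \cite{DZ} and unique invariant measures (see Lemma \ref{coup}). Their top Lyapunov exponents $\lambda^\eps$ and $\lambda(x)$ are the almost sure limits of $t^{-1}\log\|\cdot\|$ of the linearized flow along the stationary solution. Let $J^x_t(y)$ solve $\dot J=L(x,Y^x_t)J$, $J_0=I$. Define
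$$
\Lambda_x(p):=\limsup_{t\to\infty}\frac1t\log\sup_{|\eta|=1}\mE|J^x_t(0)\eta|^p,\qquad
\kappa(x):=\sup\{p>0:\Lambda_x(p)<0\}.
$$
If $\lambda(x)<0$ for all $x$, then $\kappa:\mT^m\to(0,\infty]$ is continuous by Lemma \ref{kap}. We set
$$
\kappa_*:=\min_{x\in\mT^m}\kappa(x)\in(0,\infty].
$$
When $\bar F\in C^1$, the averaged projective process is $(\bar X_t,\bar\xi_t/|\bar\xi_t|)$, where $\dot{\bar\xi}=D\bar F(\bar X_t)\bar\xi$ and opposite directions are identified.

\subsection{Main results}

\begin{theorem}[Lyapunov exponents]\label{main1}
Assume (A1)--(A3), and that $\lambda(x)<0$ for all $x\in\mT^m$.

\noindent(i) If $\kappa_*>1$, then $\bar F\in C^1$, $\lambda^\eps$ stays bounded as $\eps\to0$, and each of its limit points equals
$$
\int\langle D\bar F(x)\theta,\theta\rangle\,\bar\nu(\dif x,\dif\theta)
$$
for some invariant measure $\bar\nu$ of the averaged projective process. In particular $\limsup_{\eps\to0}\lambda^\eps\le\bar\lambda$. If $\bar\nu$ is unique, which is always so for $m=1$, then $\lambda^\eps\to\bar\lambda$.

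\noindent(ii) If $\kappa_*<1$, then for every $\delta>0$ and all sufficiently small $\eps$,
$$
\eps^{\kappa_*-1+\delta}\le\lambda^\eps\le\eps^{\kappa_*-1-\delta}.
$$

\noindent(iii) If $\kappa_*=1$, then $|\lambda^\eps|\le\eps^{-\delta}$ for every $\delta>0$ and all sufficiently small $\eps$.
\end{theorem}

For reaction-diffusion systems, take $H=L^2((0,1);\mR^d)$ and $B=D\partial^2-1$ with Neumann boundary conditions and $D>0$. Let
\begin{equation}\label{rd}
F(x,y)=\int_0^1f(x,y(s))\dif s,\qquad G(x,y)(s)=g(x,y(s)),
\end{equation}
where $f(x,u)$ and $g(x,u)$ are of class $C^2_b$.

\begin{theorem}[Reaction-diffusion systems]\label{main2}
(i) Assumptions (A1)--(A3) hold for (\ref{rd}) if, for every $x$:
\begin{enumerate}
\item[(R1)] the differences $D_ug(x,u)-D_ug(x,u')$ generate the algebra of all $d\times d$ matrices;
\item[(R2)] some $D_ug(x,u)$ has an algebraically simple real eigenvalue, different from $1$, which exceeds the real parts of its other eigenvalues;
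\item[(R3)] no matrix $T$ satisfies $D_uf=T(D_ug-I)$ for all $u$, and no $\xi\ne0$, $r\in\mR^d$ satisfy $(D_ug-I)r+D_xg\,\xi=0$ for all $u$.
\end{enumerate}
(ii) For $m=1$ and $d=5$ there are $D>0$ and $f,g\in C^\infty_b$ satisfying (R1)--(R3) such that $\lambda(x)<0$ for all $x$, $\bar\lambda<0$, and $0<\kappa_*<1$. For this system $\lambda^\eps\to+\infty$.
\end{theorem}

\begin{remark}\rm
(i) The number $\kappa_*$ depends only on the fast equation. If $\kappa_*<1$, every slow drift satisfying (A2) and (A3)(iii) produces chaos at the same polynomial rate.

(ii) There is no conflict with the averaging principle or with normal deviations. Those describe $X^\eps$ at the scales $1$ and $\sqrt\eps$, whereas $\lambda^\eps$ describes infinitesimal separations.

(iii) A scalar equation ($d=1$) satisfying the assumptions has $\kappa_*\ge1$, by Lemma \ref{sign} and the comparison principle. The divergence is a property of systems.

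(iv) The slow variable is finite dimensional here, and the gap condition in (A1) holds for second order operators on an interval but not on general domains. We do not treat a slow SPDE, and we do not determine the factor $\eps^{o(1)}$ or the precise behavior at $\kappa_*=1$.
\end{remark}

\section{The linearized frozen equation}

The assumptions of Theorem \ref{main1} are in force in Sections 3--5.

\subsection{Basic estimates}

We use the fast time, $(x_t,y_t):=(X^\eps_{\eps t},Y^\eps_{\eps t})$. Let $\xi$ be the slow component of a tangent vector and $\eta$ its fast component multiplied by $\eps$. With rescaled Wiener processes,
\begin{equation}\label{fast}
\left\{\begin{aligned}
&\dif x=\eps F\dif t+\sqrt\eps\,\dif W^1,&&\dif y=(By+G)\dif t+\dif W^2,\\
&\dot\xi=\eps D_xF\,\xi+D_yF\,\eta,&&\dot\eta=L\eta+\eps D_xG\,\xi,
\end{aligned}\right.
\end{equation}
where all coefficients are evaluated at $(x_t,y_t)$. The top exponent of $v=(\xi,\eta)$ is $\eps\lambda^\eps$. For $\eps=0$, the process $y_t$ solves (\ref{froz}) and $\eta_t=J^x_t\eta$. In that case we write $Z_t=(y_t,\eta_t)$ and denote its semigroup by $P_t=P^x_t$.

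For $\eps\in[0,1]$, the tangent equation has the form $\dot v=\mathbf Bv+M_tv$, where $\mathbf B={\rm diag}(0,B)$ and $\|M_t\|\le K$. The mild formulation gives $|y_t|\le e^{-\beta_1t}|y_0|+\zeta_t$, where $\zeta_t$ is a constant plus the norm of the stochastic convolution. Hence, for $q>0$,
\begin{gather}
\mE V(y_t)^q\le C_qV(y_0)^{q\exp(-\beta_1t)},\label{V}\\
|\xi_t-\xi_0|+|\eta_t|+(t\wedge1)^{1/2}\|\eta_t\|_*\le Ce^{Ct}(|\eta_0|+\eps|v_0|).\label{smooth}
\end{gather}
The laws of $y_1$ are tight for $y_0$ in a bounded set. By (A2), (\ref{smooth}) and Gronwall's inequality, solutions of the tangent equation on $[0,t]$ are Lipschitz functions of the path $(x_s,y_s)$ in $L^4(0,t)$.

\begin{lemma}\label{cone}
If $N>0$ has distance greater than $K$ from $\{0,\beta_1,\beta_2,\dots\}$, then the set $\{v:\|\eta\|_*^2\le N|v|^2\}$ is invariant, and on it
$$
-N-K\le\frac{\dif}{\dif t}\log|v_t|\le K.
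$$
For $\eps=0$ the same holds for $\eta_t$ and the set $\{\|\eta\|_*^2\le N|\eta|^2\}$.
\end{lemma}

\begin{proof}
Let $n_t=\|\eta_t\|_*^2/|v_t|^2$ and $u_t=(-\mathbf B-n_t)v_t$. Since $u_t\perp v_t$,
$$
\dot n_t=2|v_t|^{-2}\big(-|u_t|^2+\langle u_t,M_tv_t\rangle\big).
$$
When $n_t$ is close to $N$ we have $|u_t|>K|v_t|$, so $\dot n_t<0$. The bounds follow from $\frac{\dif}{\dif t}\log|v_t|=-n_t+\langle M_tv_t,v_t\rangle/|v_t|^2$.
\end{proof}

By (A1) there are arbitrarily large such $N$. We fix one and call the corresponding set of vectors $v$ the cone $\cC$. Its intersection with the unit sphere is compact, and it spans a dense subspace.

A family of functions $\varphi(y,\eta)$ is called \emph{regular} if there is $\alpha\in(0,1]$ such that, for $|\eta|,|\eta'|\le R$,
$$
|\varphi(y,\eta)|\le C_RV(y),\qquad|\varphi(y,\eta)-\varphi(y,\eta')|\le C_RV(y)|\eta-\eta'|^\alpha.
$$

\begin{lemma}\label{coup}
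Let $\eps=0$.

\noindent(i) Let $y'\in H$, and let $a:[0,t]\to H$ be piecewise constant. With positive probability, the path $y_\cdot$ is arbitrarily close to $a$ in $L^4(0,t)$ and $y_t$ is arbitrarily close to $y'$. In particular, for $\gamma\in\Gamma_x$, the point $(y',\gamma\eta)$ lies in the support of $Z_t$ for a suitable $t$. Conversely, $J_t^x$ lies in the norm closure of $\Gamma_x$.

\noindent(ii) For a regular family, the functions $P^x_1\varphi$ are $\alpha$-H\"older on bounded sets, uniformly in $\varphi$ and $x$.

\noindent(iii) If $U=V$ or $U=1+|y|$, and $|\varphi|\le U$, then $|\mE\varphi(y_t)-\mu^x(\varphi)|\le Ce^{-ct}U(y_0)$.
\end{lemma}

\begin{proof}
By Girsanov's theorem, the law of $y_\cdot$ is equivalent to that of the Ornstein--Uhlenbeck process. The support of the latter consists of all continuous paths starting at $y_0$. This gives (i).

For (ii), put $y'_t=y_t+(1-t)e^{tB}(y'-y_0)$ on $[0,1]$. This process starts at $y'$, ends at $y_1$, and solves (\ref{froz}) with an additional adapted drift bounded by $C|y'-y_0|$. Thus
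$$
P_1\varphi(y',\eta')=\mE[\mathcal E\,\varphi(y_1,J_1'\eta')],
$$
where $J_1'$ is the propagator along $y'_\cdot$ and $\mathcal E$ is a Girsanov density. On bounded sets, $\|\mathcal E-1\|_{L^2}+\|J_1'-J_1\|\le C|y'-y_0|$, and (ii) follows.

The same formula shows that the time one laws from any two points of a ball have a common part of mass at least $c>0$. Together with the drift condition $\mE U(y_1)\le\theta U(y_0)+C$, $\theta<1$, this is the hypothesis of Harris' theorem \cite{HMS}, whose conclusion is (iii).
\end{proof}

The argument for (iii) also gives unique ergodicity of (\ref{sys}) for each $\eps>0$. We often use (ii) with the Arzel\`a--Ascoli theorem. If a regular sequence $\varphi_n$ converges to $\varphi$ uniformly on compact sets and $x_n\to x$, then $P^{x_n}_t\varphi_n\to P^x_t\varphi$ by dominated convergence.

\subsection{Homogeneous eigenfunctions}

Call a set \emph{admissible} if it has the form
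$$
\cK=\{(y,\eta):y\in K_1,\ 0<\|\eta\|_*\le R|\eta|\},\qquad K_1\subset H\text{ compact}.
$$
Its base $\cK_0:=\cK\cap\{|\eta|=1\}$ is compact. In this subsection $\eps=0$, and constants are uniform in $x\in\mT^m$ and in $p$ ranging over a compact subset of $(0,\infty)$.

\begin{lemma}\label{tight}
Let $\varrho=w_p(Z_1)/w_p(Z_0)$ and $q>0$. Then $\mE\varrho^q\le C_q$. For every $\delta>0$ there is an admissible $\cK$ such that $\mE[\varrho^q;Z_1\notin\cK]\le\delta$ for all $Z_0$ with $\eta_0\neq0$.
\end{lemma}

\begin{proof}
By (\ref{V}), $\mE\varrho^q$ is bounded and tends to $0$ as $|y_0|\to\infty$. For bounded $y_0$ the laws of $y_1$ are tight. By (\ref{smooth}), either $|\eta_1|\le\delta'|\eta_0|$ or $\|\eta_1\|_*\le C|\eta_1|/\delta'$. The first event contributes at most $C\delta'^{pq}$, and H\"older's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{eig}
The function $\Lambda=\Lambda_x(p)$ is continuous in $(x,p)$. There are continuous functions $h=h_{x,p}\ge0$, forming a regular family, such that
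$$
P_th=e^{t\Lambda}h,\qquad h(y,s\eta)=|s|^ph(y,\eta),\qquad\sup h/w_p=1.
$$
Moreover:

\noindent(i) $h(y,\eta)\ge c_R|\eta|^p$ if $|y|\le R$ and $\|\eta\|_*\le R|\eta|$;

\noindent(ii) $P_tw_p\le Ce^{t\Lambda}(h+e^{-t}w_p)$;

\noindent(iii) for every $\delta>0$ there is an admissible $\cK$ such that $P_t(w_p\1_{\cK^c})\le\delta e^{t\Lambda}(h+e^{-t}w_p)$ for $t\ge1$. In particular, for $\delta=1/2$,
\begin{equation}\label{rec}
P_t(h\1_\cK)\ge\tfrac12e^{t\Lambda}(h-e^{-t}w_p),\qquad t\ge1.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\Lambda^*=\lim t^{-1}\log\sup(P_tw_p/w_p)$. The limit exists by submultiplicativity, and $|\Lambda^*|\le Cp$ by Lemma \ref{cone}. For $s>\Lambda^*$ put
$$
g_s=\int_0^\infty e^{-st}P_tw_p\,\dif t,\qquad c_s=\sup g_s/w_p.
$$
Since
$$
\frac{\dif}{\dif t}\big(e^{-st}P_tg_s\big)=-e^{-st}P_tw_p\le-c_s^{-1}e^{-st}P_tg_s,
$$
we have $P_tg_s\le e^{(s-1/c_s)t}g_s$. Also $P_{t+1}w_p\le C\int_t^{t+1}P_rw_p\dif r\le CP_tg_s$. Hence $\Lambda^*\le s-1/c_s$, and $c_s\to\infty$ as $s\downarrow\Lambda^*$.

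The functions $h_s=g_s/c_s$ are bounded by $w_p$, and $h_s^{1/(p\vee1)}$ is subadditive in $\eta$. They therefore form a regular family. They satisfy $|h_s-e^{-st}P_th_s|\le C_tw_p/c_s$. By Lemma \ref{coup}(ii), a subsequence converges uniformly on compact sets to some $h$ with $P_th=e^{t\Lambda^*}h$. Lemma \ref{tight} gives
\begin{equation}\label{nonz}
1=\sup h_s/w_p\le o(1)+C\delta+C\sup_{\cK_0}h_s,
\end{equation}
so $h\not\equiv0$. We normalize it by $\sup h/w_p=1$.

Suppose that $h(y,\eta)=0$ with $\eta\ne0$. By Lemma \ref{coup}(i), $h(y',\gamma\eta)=0$ for all $y'$ and $\gamma\in\Gamma_x$. The zero set of $h(y',\cdot)$ is a closed subspace, so (A3)(i) gives $h\equiv0$, a contradiction. Thus $h>0$ for $\eta\ne0$.

{\bf Step 2.} Take $(x_n,p_n)\to(x,p)$ and corresponding normalized eigenfunctions. As in Step 1, a subsequence converges to an eigenfunction $h'$ for $(x,p)$, with exponent $\Lambda'=\lim\Lambda^*_{x_n}(p_n)$. It is nonzero by (\ref{nonz}), hence positive for $\eta\ne0$. Therefore $h_{x,p}\ge cw_p$ on every admissible set, uniformly in $(x,p)$. For $(y,\eta)$ as in (i), Lemma \ref{cone} gives $|\eta_1|\ge c|\eta|$. So $Z_1$ lies in a fixed admissible set with probability at least $1/2$, and (i) follows from $h=e^{-\Lambda^*}P_1h$.

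For any such eigenfunction $h'$, Lemma \ref{tight} gives $P_1w_p\le e^{\Lambda'-1}w_p+Ch'$. Iterating, we obtain (ii) with $(h',\Lambda')$ in place of $(h,\Lambda)$. Together with $h'\le w_p$, this shows that $\Lambda'=\Lambda^*_x(p)$. Hence $\Lambda^*$ is continuous. Statement (iii) follows from Lemma \ref{tight} and (ii) at time $t-1$.

It remains to identify $\Lambda^*$. Clearly $\Lambda\le\Lambda^*$. For $q>1$ and $|\eta|=1$, H\"older's inequality and $|\eta_t|\le e^{Kt}$ give
$$
e^{t\Lambda^*}h(0,\eta)\le P_tw_p(0,\eta)\le C_qe^{Ktp(q-1)/q}\big(\mE|J_t^x(0)\eta|^p\big)^{1/q}.
$$
Letting $t\to\infty$ and then $q\downarrow1$, we get $\Lambda^*\le\Lambda$.
\end{proof}

\begin{lemma}\label{kap}
For every $x$ we have $\kappa(x)>0$. The function $\Lambda_x$ is negative on $(0,\kappa(x))$, zero at $\kappa(x)$ if this is finite, and positive beyond it. The function $\kappa$ is continuous.
\end{lemma}

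\begin{proof}
The function $a_n(y)=\mE\log\|J^x_n(y)\|$ is bounded by Lemma \ref{cone}. Since $\lambda(x)<0$, we can fix $n$ with $\mu^x(a_n)\le-1$. Lemma \ref{coup}(iii) gives $a_{kn}(y)\le-k+A(1+|y|)$, with $A$ independent of $k$. For a large fixed $t=kn$,
$$
\log\|J_t^x(y)\|+2A(|y_t|-|y|)\le Q:=\log\|J_t^x(y)\|+2A\zeta_t-A|y|,\qquad\mE Q\le-1.
$$
The exponential moments of $Q-\mE Q$ are bounded uniformly in $y$. Hence $\mE e^{pQ}\le e^{-p/2}$ for some small $p$. The Markov property gives $\mE\|J^x_{jt}(0)\|^p\le e^{-pj/2}$, so $\Lambda_x(p)<0$. The other claims follow because $\Lambda_x$ is convex, $\Lambda_x(0+)=0$, and $\Lambda$ is jointly continuous.
\end{proof}

\section{The tail of the response}

In this section $\eps=0$. If $p\le1$ and $p<\kappa(x)$, Proposition \ref{eig}(ii) gives
\begin{equation}\label{dec}
\mE\Big(\sum_{n\ge k}|\eta_n|\Big)^p\le Ce^{-ck}w_p(y,\eta),
\end{equation}
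uniformly on compact sets of such $(x,p)$. Hence $S=S^x(y,\eta)$ in (\ref{defS}) is well defined, linear in $\eta$, and continuous in probability in $(x,y,\eta)$. It satisfies $|S|\le C\sum_n|\eta_n|$. Moreover $v_t\to v_\infty=(\xi+S,0)$, and $\sup_{t\ge k}|v_t-v_\infty|\le C\sum_{n\ge k}|\eta_n|$.

\subsection{Non-degeneracy}

\begin{lemma}\label{small}
(i) If $\eta\ne0$, then $S^x(y,\eta)$ is not almost surely constant.

\noindent(ii) For all $x,y$, all $v\in\cC$ with $|v|=1$, and $s>0$,
$$
\mP(|\xi+S|\le s)\le Cs^cV(y)^{1/2}.
$$
Consequently $\mE\big|\log|\xi+S|\big|^q\le C_qV(y)$ for every $q\geq 1$.
\end{lemma}

\begin{proof}
(i) Fix $x$, and let $\mathcal N_y$ be the subspace of those $v$ with $\xi+S(y,\eta)=0$ almost surely. The set $\{(y,v):v\in\mathcal N_y\}$ is closed. By the Markov property it is invariant for $(y_t,v_t)$. By Lemma \ref{coup}(i), the tangent flow along any constant path, over any time $t>0$, maps $\mathcal N_y$ into $\mathcal N_{y'}$ for every $y'$. Letting $t\to0$, we see that $\mathcal N_y=\mathcal N$ does not depend on $y$.

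On $\mathcal N$ we have $|\xi|\le C|\eta|$ by (\ref{dec}). So $\mathcal N$ is the graph $\xi=T\eta$ of a bounded operator over a closed $\Gamma_x$-invariant subspace. If that subspace is $H$, differentiating the invariance at $t=0$ gives $D_yF=TL$, which (A3)(iii) excludes. Thus $\mathcal N=\{0\}$.

(ii) Let $I=\inf_t|v_t|/|v_0|$. It is continuous in probability in the initial data, and $\mP(I>0)>0$ by (i) and Lemma \ref{cone}. By (\ref{V}), we can fix $R$ so that the first integer time $T_0$ with $|y_{T_0}|\le R$ satisfies $\mE e^{T_0}\le CV(y)^{1/2}$. Compactness, together with tightness of $y_1$, gives $c_0\in(0,1)$ such that $\mP(I>c_0)\ge c_0$ whenever $|y|\le R$ and $v\in\cC$.

Start from such data, with $|v|=1$. Let $\sigma$ be the first time with $|v_t|\le c_0$. Let $T$ be the first integer time after $\sigma$ with $|y_T|\le R$, and put $Q=-\log\inf_{t\le T}|v_t|$. Then $\mP(T<\infty)\le1-c_0$.

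Suppose $Q>k$, where $e^{-k}<c_0/2$. Lemma \ref{cone} forces $T\ge k/C_0$ with $C_0=N+K$, and $v_t$ moves by at least $c_0/2$ after time $\sigma$. So either $\sup_{t\ge k/(2C_0)}|v_t-v_\infty|\ge c_0/4$, or $|y_n|>R$ for all integers $n\in(k/(2C_0),k/C_0)$. Both events have probability at most $Ce^{-ck}$. Hence, for small $c$,
$$
\mE e^{cQ}\le2,\qquad\mE[e^{cQ};T<\infty]\le1-c_0/2.
$$
Restarting at $T$ and summing the geometric series gives $\mE I^{-c}\le4/c_0$. For general $y$, we first wait until $T_0$. This changes $|v|$ by a factor at least $e^{-C_0T_0}$. So $\mE I^{-c}\le CV(y)^{1/2}$ for small $c$, which proves the first bound. The second follows from it and (\ref{dec}).
\end{proof}

For the rest of this section assume $\kappa_*<1$. Fix $\bar\kappa\in(\kappa_*,1)$ and the compact set $\cX:=\{x:\kappa(x)\le\bar\kappa\}$. For $x\in\cX$ write
$$
\kappa=\kappa(x),\qquad w=w_\kappa,\qquad h=h_x=h_{x,\kappa},
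$$
so that $P_th=h$. All constants are uniform in $x\in\cX$.

\begin{lemma}\label{tail}
Let $x\in\cX$ and $z=(y,\eta)$.

\noindent(i) $\mE(1\wedge|S|)\le Cw(z)$, and $\mP(|S|>s)\le Cs^{-\kappa}w(z)$ for all $s>0$.

\noindent(ii) If $|\xi|=1$, $(\xi,\eta)\in\cC$ and $s\le1/2$, then $\mP(|\xi+S|\le s)\le Cs^cw(z)$.

\noindent(iii) If $\cK$ is admissible, $z\in\cK$ and $w(z)<1$, then $\mE(1\wedge|S|)\ge c_\cK w(z)$.
\end{lemma}

\begin{proof}
Choose $\gamma_0\in(0,1/2]$ with $\alpha:=\bar\kappa(1+\gamma_0)<1$, and put $\phi=\min(w^{1+\gamma_0},w^{1-\gamma_0})$. We first show that
\begin{equation}\label{green}
\sum_{n\ge0}\mE\big[V(y_n)^{1/2}(1\wedge|\eta_n|)^\alpha\big]\le\sum_{n\ge0}P_n\phi(z)\le Cw(z).
\end{equation}
The first inequality holds term by term. By Lemma \ref{tight}, there is an admissible $\cK'$ with $P_1(\phi\1_{(\cK')^c})\le\phi/2$. Therefore $\sum_nP_n\phi\le2\phi+2\sum_nP_n(\phi\1_{\cK'})$.

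Let $A_j=\cK'\cap\{2^j\le w<2^{j+1}\}$ for $j\in\mathbb Z$. The process $h(Z_n)$ is a martingale and $h\ge cw$ on $\cK'$. So $A_j$ is ever visited with probability at most $C2^{-j}w(z)$. From a point of $A_j$, the expected number of visits to $A_j$ is at most $C2^{-j/2}\sum_nP_nw_{\kappa/2}\le C$, by Proposition \ref{eig}(ii). Since $\phi\le C2^{j-\gamma_0|j|}$ on $A_j$, summing over $j$ proves (\ref{green}).

The first bound in (i) follows from (\ref{green}), and the second from linearity of $S$ in $\eta$.

For (ii), let $u=s^b$ with $b>0$ small. The event in question implies $\sum_n|\eta_n|\ge c$. By (\ref{green}), the probability that this happens while all $|\eta_n|<u$ is at most $Cu^{1-\alpha}w(z)$. By Lemma \ref{small}(ii) at time $n$, the remaining part has probability at most
$$
C(s/u)^c\sum_n\mE\big[V(y_n)^{1/2};|\eta_n|\ge u\big]\le C(s/u)^cu^{-\alpha}w(z).
$$
For small $b$, both bounds contain a positive power of $s$.

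For (iii), let $\tau$ be the first integer time with $w(Z_n)\ge1$. By (\ref{green}), $w(Z_n)\to0$ almost surely. Optional stopping gives $h(z)=\mE[h(Z_\tau);\tau<\infty]$. Let $\cK''$ be the admissible set of Lemma \ref{tight} for $q=1+\gamma_0$ and $\delta$. Let $A=\cK''\cap\{1\le w\le M\}$, which is compact. Conditioning at time $\tau-1$, we get
$$
\mE[w(Z_\tau);\tau<\infty,Z_\tau\notin A]\le(\delta+CM^{-\gamma_0})\sum_nP_n\phi(z)\le C(\delta+M^{-\gamma_0})w(z).
$$
For small $\delta$ and large $M$ this is at most $h(z)/2$. Hence $\mP(\tau<\infty,Z_\tau\in A)\ge cw(z)$.

Let $S'$ be an independent copy of $S$. By Lemma \ref{small}(i) and compactness, $\mE(1\wedge|S-S'|)\ge c$ for initial data in $A$. So $\mP(|a+S|\ge c)\ge c$ there, for every $a\in\mR^m$. The strong Markov property at $\tau$ gives (iii).
\end{proof}

\subsection{A Liouville theorem}

We first show that $\kappa<1$ rules out a comparison principle. Recall $e$ and $e^*$ from (A3)(ii).

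\begin{lemma}\label{sign}
If $\kappa(x)<1$ and $\eta\ne0$, then $e^*(\gamma\eta)$ takes both signs as $\gamma$ ranges over $\Gamma_x$.
\end{lemma}

\begin{proof}
Otherwise the closed cone $H_+=\{\eta:e^*(\gamma\eta)\ge0\text{ for all }\gamma\in\Gamma_x\}$ contains some $\eta\neq0$. This cone is invariant under $J_t^x$. By (A3)(i) and Lemma \ref{coup}(i), the continuous function
$$
k(y,\eta')=\int_0^\infty e^{-(K+1)s}\,\mE e^*(J^x_s(y)\eta')\,\dif s
$$
is positive for $\eta'\in H_+\setminus\{0\}$. So $k\ge ch_{x,1}$ on $\cK\cap(H\times H_+)$, where $\cK$ is as in (\ref{rec}) for $p=1$. Since $\Lambda_x(1)>0$, (\ref{rec}) gives $P_tk(0,\eta)\to\infty$.

On the other hand, $\mE e^*(J^x_t(0)\eta)$ is a directional derivative at $0$ of $y\mapsto\mE e^*(Y^x_t)$. Apply Lemma \ref{coup}(ii), with $\alpha=1$, to the functions $y\mapsto\mE e^*(Y^x_{t-1})$. It shows that these derivatives are bounded for $t\ge1$. Hence $P_tk(0,\eta)$ is bounded, a contradiction.
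\end{proof}

Fix $x\in\cX$ and $C_1>0$. Let $\cU$ be the set of continuous functions $u$ with $P_tu=u$ for all $t$, $u(y,0)=0$, and
\begin{equation}\label{U}
|u(y,\eta)-u(y,\eta')|\le C_1w(y,\eta-\eta').
\end{equation}

\begin{lemma}\label{liou}
Every $u\in\cU$ satisfies $u(y,a\eta)=|a|^\kappa u(y,\eta)$ for all real $a\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{coup}(ii), $\cU$ is compact for uniform convergence on compact sets. It is invariant under $u\mapsto-u$ and under the maps $T_au(y,\eta):=|a|^{-\kappa}u(y,a\eta)$. Proposition \ref{eig}(ii) gives $|u|\le Ch$ on $\cU$. Fix $a$, and put
$$
b=\sup_{u\in\cU}\ \sup_{\eta\ne0,\,y}\frac{T_au-u}h\in[0,\infty),\qquad\Delta_u=bh-(T_au-u)\ge0.
$$
It suffices to show that $b=0$.

Since $P_t\Delta_u=\Delta_u$, letting $t\to\infty$ in (\ref{rec}) gives $\Delta_u/h\ge\frac12\inf_\cK(\Delta_u/h)$. By scaling and compactness, there are therefore $u\in\cU$ and $(y,\eta)\in\cK_0$ with $\Delta_u(y,\eta)=0$. Lemma \ref{coup}(i) then gives $\Delta_u(y,\gamma\eta)=0$ for every $\gamma\in\Gamma_x$.

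Let $L$ be the operator in (A3)(ii). For $s\in\mR$, as $t\to\infty$,
$$
e^{(t+s)L}\gamma\eta=e^{\omega t}\big(e^{\omega s}e^*(\gamma\eta)e+o(1)\big).
$$
Let $u'\in\cU$ be a limit point of $T_{e^{\omega t}}u$ as $t\to\infty$. Then $\Delta_{u'}$ vanishes at $(y,e^{\omega s}e^*(\gamma\eta)e)$ for all $s$ and $\gamma$. By Lemma \ref{sign} and $\omega\ne0$, it vanishes at $(y,te)$ for all $t\ne0$. Taking $t=a^k$, we obtain
$$
T_{a^{k+1}}u'(y,e)-T_{a^k}u'(y,e)=b\,h(y,e),\qquad k\ge0.
$$
The sequence $T_{a^k}u'(y,e)$ is bounded and $h(y,e)>0$. Hence $b=0$.
\end{proof}

\subsection{The sign of the logarithmic gain}

Define
$$
\psi_x(y,\xi,\eta):=\mE\log|\xi+S^x(y,\eta)|.
$$

\begin{proposition}\label{gain}
There is $\gamma\in(0,1-\kappa_*)$ such that, for all $(x,y)$ and all $(\xi,\eta)\in\cC$ with $|\xi|=1$ and $|\eta|\le1$,
$$
\psi_x(y,\xi,\eta)\ge c\,h_x(y,\eta)\1_{\cX}(x)-CV(y)|\eta|^{\kappa_*+\gamma}.
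$$
\end{proposition}

\begin{proof}
{\bf Step 1.} We claim that there is $c_0>0$, \emph{independent of the admissible set} $\cK$, such that
\begin{equation}\label{loc}
\psi_x\ge c_0h_x\quad\text{for }x\in\cX,\ |\xi|=1,\ (y,\eta)\in\cK,\ |\eta|\le r_\cK,
\end{equation}
for some $r_\cK>0$. Take $x_n\to x$ in $\cX$, unit vectors $\xi_n\to\xi$, points $z_n=(y_n,\eta_n)\to z$ in $\cK_0$, and $r_n\downarrow0$. Write $\kappa_n=\kappa(x_n)$ and
$$
\mathfrak m_n:=r_n^{-\kappa_n}\,\mP\big(r_nS^{x_n}(z_n)\in\cdot\,\big).
$$
By Lemma \ref{tail}(i), along a subsequence $\mathfrak m_n\to\mathfrak m$ vaguely on $\mR^m\setminus\{0\}$.

Let $\varphi$ be bounded and Lipschitz with $\varphi(0)=0$, and put $u_n=r_n^{-\kappa_n}\mE\varphi(r_nS^{x_n}(\cdot))$. By Lemma \ref{tail}(i), $u_n$ satisfies (\ref{U}) at $x_n$. Splitting the integral (\ref{defS}) at time $t$ gives
$$
|u_n-P^{x_n}_tu_n|\le C_tr_n^{1-\kappa_n}|\eta|\to0.
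$$
Hence a further subsequence converges uniformly on compact sets to some $u\in\cU$. The tail bound in Lemma \ref{tail}(i), with $\kappa_n\le\bar\kappa<1$, gives $u(y,a\eta)=\int\varphi(as)\mathfrak m(\dif s)$ at $z=(y,\eta)$. Lemma \ref{liou} now shows that $\mathfrak m$ is symmetric and homogeneous. In polar coordinates,
$$
\mathfrak m=t^{-1-\kappa}\dif t\otimes\sigma(\dif\theta),
$$
where $\sigma$ is a finite symmetric measure on the unit sphere.

Take $\varphi=1\wedge|s|$. By Lemma \ref{tail}(iii), $u\ge ch_x$ on the fixed admissible set in (\ref{rec}). Since $u\ge0$ and $P_tu=u$, (\ref{rec}) gives $u\ge ch_x/2$ everywhere. Thus the mass $|\sigma|=\kappa(1-\kappa)u(z)$ is at least $ch_x(z)$, with $c$ independent of $\cK$.

Lemma \ref{tail}(i) gives uniform integrability of $\log|\xi_n+s|$ under $\mathfrak m_n$ near $0$ and $\infty$. Lemma \ref{tail}(ii) gives it near $-\xi_n$. For unit vectors $\xi$ and $\theta$,
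$$
|\xi+t\theta|^2|\xi-t\theta|^2=(1+t^2)^2-4t^2\langle\xi,\theta\rangle^2\ge(1-t^2)^2.
$$
By the symmetry of $\sigma$ and (\ref{cot}), we conclude that
\begin{align*}
\lim_nr_n^{-\kappa_n}\psi_{x_n}(y_n,\xi_n,r_n\eta_n)&=\int\log|\xi+s|\,\mathfrak m(\dif s)\\
&\ge|\sigma|\,\frac{\pi}{2\kappa}\cot\frac{\pi\kappa}2\ge c\,h_x(z).
\end{align*}
Any limit of the functions $h_{x_n}$ is invariant under $P^x_t$ and bounded by $w$. By Proposition \ref{eig}(ii), it is bounded by $Ch_x$. Thus $\limsup h_{x_n}(z_n)\le Ch_x(z)$, and (\ref{loc}) follows by contradiction.

{\bf Step 2.} Let $x\in\cX$. Lemma \ref{tail}(i) and (ii) give $\psi_x\ge-Cw$. Let $|\eta|$ be small, and put $\alpha=(1+\bar\kappa)/2$. By (\ref{smooth}), we can take $t=c\log(1/|\eta|)$ such that $|\xi_t-\xi|+|\eta_t|\le C|\eta|^\alpha$. The Markov property, (\ref{loc}) and Proposition \ref{eig}(iii) give
\begin{align*}
\psi_x(y,\xi,\eta)&=\mE\Big[\log|\xi_t|+\psi_x\Big(y_t,\frac{\xi_t}{|\xi_t|},\frac{\eta_t}{|\xi_t|}\Big)\Big]\\
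&\ge-C|\eta|^\alpha+\tfrac12c_0P_t(h\1_\cK)-CP_t(w\1_{\cK^c})\\
&\ge-C|\eta|^\alpha+\tfrac12c_0h-C\delta(h+e^{-t}w).
\end{align*}
Since $c_0$ does not depend on $\cK$, we may choose $\cK$ so that $C\delta\le c_0/4$. This proves the proposition for $x\in\cX$ and small $|\eta|$. If $|\eta|$ is bounded below, it follows from $\psi_x\ge-CV$ and $h\le V$.

Finally, let $x\notin\cX$ and fix $p\in(\kappa_*,\bar\kappa)$. Then (\ref{dec}) holds uniformly in such $x$. Splitting at $|S|=1/2$, and using H\"older's inequality and Lemma \ref{small}(ii), we get $\psi_x\ge-C_qV|\eta|^{p(1-1/q)}$. It remains to take $q$ large.
\end{proof}

\section{Proof of Theorem \ref{main1}}

\subsection{Stationary estimates}

Let $\eps>0$ be small. We regard $(x_t,y_t,v_t/|v_t|)$, with $v_t\in\cC$, as a Feller process with semigroup $P^\eps_t$. Put
$$
\rho:=|\eta|/|\xi|\in[0,\infty].
$$
The following is the Furstenberg--Kifer argument \cite{FK}.

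\begin{lemma}\label{FKf}
This process has an invariant measure $\nu$ with
$$
\eps\lambda^\eps=\mE_\nu\log(|v_1|/|v_0|).
$$
\end{lemma}

\begin{proof}
The tangent flow is a cocycle of compact operators, with bounded norm at time one, over an ergodic base. Its top exponent is finite by Lemma \ref{cone}. By Ruelle's multiplicative ergodic theorem \cite{Ru}, almost surely the vectors which do not grow at the rate $\eps\lambda^\eps$ form a proper closed subspace. So some vector in a fixed countable dense subset of $\cC$ grows at this rate.

For each vector in that subset, the following holds almost surely, by the law of large numbers for martingales. The empirical measures of the time one chain are tight, and their limit points are invariant. Also, $n^{-1}\log|v_n|$ differs by $o(1)$ from the empirical mean of the bounded continuous function $\mE\log(|v_1|/|v_0|)$. Take a limit point for a vector of maximal growth, and average its images under $P_t^\eps$ over $t\in[0,1]$.
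\end{proof}

We fix such a $\nu$. By (\ref{V}), $\nu(V)\le C$. Let $(y^0_t,v^0_t)$ solve (\ref{fast}) with $\eps=0$, frozen at a point $\hat x$, with the same initial data and noise. Put $\Delta_t=\sup_{s\le t}|x_s-\hat x|$. By (A2), (\ref{smooth}) and Gronwall's inequality,
\begin{equation}\label{comp}
|y_t-y^0_t|\le Ce^{Ct}\Delta_t,\qquad|v_t-v^0_t|\le Ce^{Ct}(\eps|v_0|+\Delta_t|\eta_0|).
\end{equation}
Unless stated otherwise, $\hat x=x_0$. Then $\Delta_t\le C\eps t+\sqrt\eps\sup_{s\le t}|W^1_s|$. We fix
$$
\ell:=\lceil c_1\log(1/\eps)\rceil,
$$
where $c_1$ is so small that $e^{C\ell}\le C'\eps^{-1/8}$ in (\ref{comp}).

\begin{lemma}\label{win}
For every $p>0$ there is $b>0$ such that, for all $(x,y)$ and all $v\in\cC$ with $|v|=1$,
$$
\mE\log|v_\ell|\ge\psi_x(y,\xi,\eta)-C\eps^bV(y),\qquad\mE\big[V(y_\ell)(1\wedge\rho_\ell)^p\big]\le C\eps^bV(y).
$$
\end{lemma}

\begin{proof}
Use (\ref{comp}), (\ref{dec}) and Lemma \ref{small}(ii). For small $b_1>0$ there is $b_2>0$ such that
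$$
|v_\ell-(\xi+S,0)|\le C\eps^{2b_1}\quad\text{and}\quad|\xi+S|\ge\eps^{b_1}
$$
outside an event of probability at most $C\eps^{b_2}V(y)$. When these bounds hold, $\rho_\ell\le C\eps^{b_1}$ and $\log|v_\ell|\ge\log|\xi+S|-C\eps^{b_1}$. On the exceptional event, apply the Cauchy--Schwarz inequality with $|\log|v_\ell||\le C\ell$, (\ref{V}) and Lemma \ref{small}(ii).
\end{proof}

\begin{lemma}\label{mom}
For $0<p<\kappa_*$, we have $\nu\big(V(1\wedge\rho)^p\big)\le C_p\eps^p$.
\end{lemma}

\begin{proof}
Let $\varphi=V(1\wedge\rho)^p$. By Proposition \ref{eig}(ii), we can fix $n$ so that $\sup P_n^xw_p/w_p$ is as small as we wish, uniformly in $x$. By (\ref{smooth}) and (\ref{comp}), there is then $\rho_*\in(0,1)$ such that, for small $\eps$,
\begin{equation}\label{drift}
P^\eps_n\varphi\le\varphi/2+C\eps^pV\qquad\text{on }\{\rho\le\rho_*\}.
\end{equation}
Let $\sigma$ be the first $j$ with $\rho_{jn}>\rho_*$. Iterating (\ref{drift}) gives
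$$
a_j:=\mE\big[V(y_{jn})(1\wedge\rho_{jn})^p;\sigma\ge j\big]\le2^{-j}\varphi+C\eps^pV.
$$
Also $\mE[V(y_{jn});\sigma=j]\le Ca_j$. We always have $P^\eps_s\varphi\le CV$, and Lemma \ref{win} gives $P^\eps_s\varphi\le C\eps^bV$ for $s\ge\ell$. Put $k=\lceil2\ell/n\rceil$ and decompose according to $\sigma$:
$$
P^\eps_{kn}\varphi\le a_k+C\eps^b\sum_{jn\le\ell}a_j+C\sum_{\ell/n<j<k}a_j\le\varphi/2+C\ell\eps^pV.
$$
Integrating against $\nu$, we get $\nu(\varphi)\le C\ell\eps^p$. This estimate with a larger exponent $p'\in(p,\kappa_*)$ shows that $\nu(V\1_{\rho>\rho_*})\le C\eps^p$. Integrating (\ref{drift}) now removes the factor $\ell$.
\end{proof}

By (\ref{smooth}) and Lemma \ref{cone},
\begin{equation}\label{step}
\big|\log(|v_1|/|v_0|)\big|\le C(\eps+1\wedge\rho_0).
\end{equation}
Lemmas \ref{FKf} and \ref{mom} therefore give $|\lambda^\eps|\le C_p\eps^{(p\wedge1)-1}$ for every $p<\kappa_*$. This proves part (iii), the upper bound in part (ii), and the boundedness in part (i).

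For the remaining claims we use one more approximation. Put $\theta=\xi_0/|\xi_0|$. As $\eps\to0$, the process $\eta_t/(\eps|\xi_0|)$ is approximated by the solution of
\begin{equation}\label{aff}
\dot r_t=L(x_0,y^0_t)r_t+D_xG(x_0,y^0_t)\theta,\qquad r_0=\eta_0/(\eps|\xi_0|).
\end{equation}
By Gronwall's inequality, the error is at most $Ce^{Ct}(\eps+\Delta_t)(1+|r_0|)$.

\subsection{The case $\kappa_*>1$}

\begin{proof}[Proof of Theorem \ref{main1}(i)]
{\bf Step 1.} Let $\bar F_t(x,y)=\mE F(x,Y^x_t)$ and
$$
k_s(x,y)=\mE\big[D_yF(x,Y^x_s)J^x_s(y)\big]D_xG(x,y).
$$
Since $\Lambda_x(1)\le-c$, we have $\|k_s\|\le Ce^{-cs}V$. Variation of constants and the Markov property give
$$
D_x\bar F_t(x,y)=\mE D_xF(x,Y^x_t)+\int_0^t\mE k_s(x,Y^x_{t-s})\,\dif s.
$$
By Lemma \ref{coup}(iii), this converges, boundedly in $x$, to $\mu^x(D_xF)+\int_0^\infty\mu^x(k_s)\dif s$. The limit is continuous in $x$, since $\mu^x$ is weakly continuous by tightness and uniqueness. Hence $\bar F\in C^1$ and $D_x\bar F_t\to D\bar F$.

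{\bf Step 2.} Fix $p\in(1,2\wedge\kappa_*)$. Let $A=\{\rho\le\rho_*\}$, where $\rho_*$ is a small constant. Put $\theta=\xi/|\xi|$ and $r=\eta/(\eps|\xi|)$, with arbitrary fixed values if $\xi=0$. Lemma \ref{mom} gives
\begin{equation}\label{ui}
\nu(A^c)+\nu(\rho^2\1_A)\le C\eps^p=o(\eps),\qquad\nu(V|r|^p\1_A)\le C.
\end{equation}
By stationarity and (\ref{smooth}), the laws of $(x,\theta,y,r)$ under $\nu$ are tight. Let $\nu^0$ be a limit along a sequence on which $\lambda^\eps$ converges, and let $\bar\nu$ be its $(x,\theta)$-marginal. Then $\nu^0$ is invariant for (\ref{froz}) and (\ref{aff}), with $(x,\theta)$ kept fixed, and $\nu^0(V|r|)<\infty$.

The solution of (\ref{aff}) is $r_t=J^x_tr_0+(D_xY^x_t)\theta$, and the first term tends to $0$ in $L^1$. Using invariance, letting $t\to\infty$, and applying Step 1, we get
\begin{equation}\label{id}
\mE_{\nu^0}[F\mid x,\theta]=\bar F(x),\qquad\mE_{\nu^0}[D_xF\,\theta+D_yF\,r\mid x,\theta]=D\bar F(x)\theta.
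\end{equation}
By (\ref{ui}), the variables $\1_A(\xi_1-\xi_0)/(\eps|\xi_0|)$ are uniformly integrable. Jointly with $(x_0,\theta_0)$, they converge in law to $\int_0^1(D_xF\,\theta+D_yF\,r_t)\dif t$. On $A$,
$$
\log(|v_1|/|v_0|)=\langle\theta_0,\xi_1-\xi_0\rangle/|\xi_0|+O(\eps^2+\rho_0^2).
$$
Lemma \ref{FKf}, (\ref{ui}) and (\ref{id}) now give $\lambda^\eps\to\int\langle D\bar F(x)\theta,\theta\rangle\dif\bar\nu$.

{\bf Step 3.} For a smooth function $\varphi(x,\theta)$, expand the identity $\mE_\nu[\varphi(x_1,\theta_1)-\varphi(x_0,\theta_0)]=0$ by Taylor's formula. The term of order $\sqrt\eps$ has mean zero. By (\ref{ui}), the contribution of $A^c$ and the remainder terms are $o(\eps)$. Dividing by $\eps$ and using (\ref{id}), we obtain
$$
\int\Big(\tfrac12\Delta_x\varphi+\langle\bar F,D_x\varphi\rangle+\big\langle D\bar F\theta-\langle D\bar F\theta,\theta\rangle\theta,D_\theta\varphi\big\rangle\Big)\dif\bar\nu=0.
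$$
The integrand is the generator of the averaged projective process applied to $\varphi$. Its martingale problem is well posed, so $\bar\nu$ is invariant by Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. Finally, $\bar\lambda$ is the maximum of $\int\langle D\bar F\theta,\theta\rangle\dif\bar\nu$ over all invariant measures, by the argument of Lemma \ref{FKf}. The remaining assertions follow.
\end{proof}

\subsection{The case $\kappa_*<1$}

We use the notation of Section 4. Fix $a\in(0,1/2]$ and the level $\hat\rho:=\eps^a$. We first bound from below the probability that $\rho$ climbs from the order $\eps$ to $\hat\rho$.

\begin{lemma}\label{climb}
Let $\kappa_*<q'<q\le\bar\kappa$, $O=\{x:\kappa(x)\le q'\}$ and $R>0$. Let $\tau$ be the first integer time with $\rho_\tau\ge\hat\rho$. There are $c,C>0$ such that, for small $\eps$, whenever $x_0\in O$, $|y_0|\le R$ and $\rho_0\le R\eps$,
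$$
\mP\big(\tau\le C\log(1/\eps),\ \kappa(x_\tau)\le q,\ |y_\tau|\le C\big)\ge c(\eps/\hat\rho)^q.
$$
\end{lemma}

\begin{proof}
We freeze at $\hat x=x_0$. Note that $\Lambda_{x_0}(q)\ge c$ on $O$. Let $\cK$ be as in (\ref{rec}) for $p=q$. Let $\cG$ be the set of $(y,\eta)$ such that $(y,\eta/|\eta|)$ is within distance $\delta_0$ of $\cK_0$. By Lemma \ref{coup}(ii), we can fix $\delta_0$ so that $h_{x_0,q}\ge c|\eta|^q$ on $\cG$ for all $x_0\in O$.

{\bf Step 1.} For the frozen process started in $\cG$, (\ref{rec}) shows that
$$
\mE\big[|\eta^0_t|^q;(y^0_t,\eta_t^0)\in\cK\big]/|\eta^0_0|^q\to\infty
$$
uniformly as $t\to\infty$. So we can fix $t_0$ and $R_1$ such that the event
$$
(y^0_{t_0},\eta^0_{t_0})\in\cK,\qquad|\eta^0_{t_0}|\ge3|\eta^0_0|,\qquad\sup_{t\le t_0}|y^0_t|\le R_1-1
$$
contributes at least $3|\eta^0_0|^q$ to $\mE|\eta^0_{t_0}|^q$.

Call a step of length $t_0$ of the coupled process \emph{good} if it ends in $\cG$, $\rho$ at least doubles, $|y|\le R_1$ throughout, and $x$ moves by at most $\eps^{1/3}$. Suppose that a step starts in $\cG$, at a point with $|x-x_0|\le\eps^{1/4}$ and $M\eps\le\rho\le\eps^{a/2}$. Normalize $|\xi|=1$ at its start. If $x$ moves by at most $\eps^{1/3}$, then by (\ref{smooth}) and (\ref{comp}), $\eta_{t_0}/|\xi_{t_0}|$ differs from $\eta^0_{t_0}$ by at most $C(M^{-1}+o(1))\rho$. Hence, for a large fixed $M$ and small $\eps$,
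\begin{equation}\label{sub}
\mE\big[\rho_{t_0}^q;\text{the step is good}\big]\ge\rho^q.
\end{equation}

Start in $\cG$ with $M\eps\le\rho<\hat\rho$ and $|x-x_0|\le\eps^{1/3}$. Perform steps until one is not good or $\rho\ge C_2\hat\rho$. Here $C_2$ is so large that $\rho\ge C_2\hat\rho$ implies $\rho\ge\hat\rho$ at the preceding integer time. There are at most $C\log(1/\eps)$ steps, so $|x-x_0|\le\eps^{1/4}$ throughout. By (\ref{sub}), the product of $\rho^q$ and the indicator that all steps so far were good is a submartingale. It is bounded by $C\hat\rho^q$. So the level $C_2\hat\rho$ is reached through good steps with probability at least $c(\eps/\hat\rho)^q$.

{\bf Step 2.} It remains to reach $\cG\cap\{\rho\ge M\eps\}$ within a bounded time, with probability at least $c$. During a bounded time $\rho\le C\eps<\hat\rho$, and $x$ moves by at most $\eps^{1/3}$ with probability tending to one. At time $1$, the pair $(y,\eta/(\eps|\xi|))$ lies in a fixed compact set with probability at least $1/2$. By compactness, (\ref{aff}) and Lemma \ref{coup}(i), it suffices to prove the following. For every $x\in O$, unit vector $\theta$ and $r_0\in H$, some piecewise constant path steers the solution of (\ref{aff}) to a point $r$ with $|r|>M$ and $(y',r)$ in the interior of $\cG$ for some $y'$.

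By (A3)(iv), some constant path moves $r_0$ to a point $r_0'\ne r_0$. Applying one further path to both points produces reachable points that differ by $\gamma(r_0-r_0')$, with $\gamma\in\Gamma_x$ arbitrary. These differences are unbounded by (\ref{rec}). So the reachable set is unbounded.

Stop controlled trajectories when they first have norm $n$. This gives reachable points $r_n$ with $|r_n|=n$ and, by parabolic smoothing, $\|r_n\|_*\le Cn$. Along a subsequence, $r_n/n$ converges to a unit vector $\eta$. By (\ref{rec}) and Lemma \ref{coup}(i), there are $y'$ and $\gamma\in\Gamma_x$ with $(y',\gamma\eta)$ in the interior of $\cG$. The path defining $\gamma$ takes $r_n$ to $n(\gamma\eta+o(1))$, which is the required point for large $n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main1}(ii)]
Let $\gamma$ be given by Proposition \ref{gain}, and let $b$ be given by Lemma \ref{win} for the exponent $\kappa_*+\gamma<1$. Take $a=b\wedge\frac12$, so that $\eps^b\le\hat\rho^{\kappa_*+\gamma}$. Fix $p<\kappa_*$ with $p+a\gamma>\kappa_*$.

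Start the process from $\nu$. Let $\tau_1$ be the first integer time with $\rho\ge\hat\rho$. Let $\tau_{k+1}$ be the first such time not earlier than $\tau_k+\ell$. Let $I_n$ be the indicator that $n$ is one of the $\tau_k$. By Lemma \ref{mom},
\begin{equation}\label{freq}
\mE[I_nV(y_n)]\le C(\eps/\hat\rho)^p.
\end{equation}
We split $\log(|v_T|/|v_0|)$, for a large integer $T$, into the windows $[\tau_k,\tau_k+\ell]$ and the remaining unit steps. By Lemma \ref{FKf}, its mean is $T\eps\lambda^\eps$.

{\bf Step 1: losses.} A remaining step starts with $\rho_n<\hat\rho$. By (\ref{step}) and Lemma \ref{mom}, these steps cost on average at most
$$
C\big(\eps+\hat\rho^{1-p}\eps^p\big)\le C\eps^p\hat\rho^\gamma
$$
per unit time. For a window starting at $n$, use Lemma \ref{win}, followed by Proposition \ref{gain} if $\rho_n\le1$ and by Lemma \ref{small}(ii) otherwise. The conditional mean of $\log(|v_{n+\ell}|/|v_n|)$ is at least
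$$
H_n-CV(y_n)\big((1\wedge\rho_n)^{\kappa_*+\gamma}+\eps^b\big),
$$
where
$$
H_n:=c\,h_{x_n}(y_n,\eta_n/|\xi_n|)\1_{\{x_n\in\cX,\,\rho_n\le1\}}\ge0.
$$

If $I_n=1$ and $n\ge1$, there are two possibilities. Either $\rho_{n-1}<\hat\rho$, and then $\rho_n\le C\hat\rho$ by (\ref{smooth}). Or a window started at $n-\ell$, and then Lemma \ref{win} bounds the conditional mean of $V(y_n)(1\wedge\rho_n)^{\kappa_*+\gamma}$ at that time by $C\eps^bV(y_{n-\ell})$. By (\ref{freq}), the negative terms cost on average at most $C\hat\rho^{\kappa_*+\gamma}(\eps/\hat\rho)^p\le C\eps^p\hat\rho^\gamma$ per unit time. The first and last windows contribute $O(\ell)$. Letting $T\to\infty$,
\begin{equation}\label{bal}
\eps\lambda^\eps\ge\liminf_{T\to\infty}\frac1T\sum_{n<T}\mE[I_nH_n]-C\eps^{p+a\gamma}.
\end{equation}

{\bf Step 2: gains.} Take $\kappa_*<q'<q<\min(\bar\kappa,p+a\gamma)$. The set $O$ of Lemma \ref{climb} contains a ball. In slow time, $X^\eps$ is a Brownian motion on $\mT^m$ with a bounded drift. So Girsanov's theorem gives $\nu(x\in O)\ge c_O>0$ uniformly in $\eps$. By Lemma \ref{mom}, for a large fixed $R$ and all $n\ge\ell$, the event
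$$
x_n\in O,\quad|y_n|\le R,\quad\rho_n\le R\eps,\quad\rho_j<\hat\rho\ \text{ for }j=n-\ell,\dots,n
$$
has probability at least $c_O-CR^{-p}-C\ell(\eps/\hat\rho)^p\ge c_O/2$.

On this event no window is in progress at time $n$. So the next integer time $j$ with $\rho_j\ge\hat\rho$ is one of the $\tau_k$. At that time $\|\eta_j\|_*\le C|\eta_j|$ and $\rho_j\le C\hat\rho$, by (\ref{smooth}). On the event of Lemma \ref{climb}, Proposition \ref{eig}(i) therefore gives $H_j\ge c\hat\rho^q$. Hence
$$
\sum_{n<j\le n+C\log(1/\eps)}\mE[I_jH_j]\ge c(\eps/\hat\rho)^q\hat\rho^q=c\,\eps^q.
$$
Inserting this into (\ref{bal}), we obtain
$$
\eps\lambda^\eps\ge\frac{c\,\eps^q}{\log(1/\eps)}-C\eps^{p+a\gamma}.
$$
The first term dominates, and $q>\kappa_*$ can be taken arbitrarily close to $\kappa_*$. This completes the proof.
\end{proof}

\section{Reaction-diffusion systems}

\begin{proof}[Proof of Theorem \ref{main2}(i)]
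The eigenvalues of $-B$ are $1+D\pi^2n^2$, $n\ge0$, each with multiplicity $d$. This gives (A1). Assumption (A2) follows from $\|\eta\|_\infty\le C\|\eta\|_*$. For a constant function $y=u$ we have $e^{tL}=e^{tB}e^{tD_ug(x,u)}$, so (R2) gives (A3)(ii). Restricting to constant functions $y$, and then taking constant $\eta$ or the spatial mean of $r$, we see that (R3) gives (A3)(iii) and (iv).

A closed $\Gamma_x$-invariant subspace is invariant under the bounded operators $L(x,y)-L(x,y')$, which are the strong limits of $t^{-1}(e^{tL(x,y)}-e^{tL(x,y')})$. By (R1), it is then invariant under multiplication by $\1_EA$, for every Borel set $E$ and every matrix $A$. Hence it equals $L^2(E_0;\mR^d)$ for some $E_0$. It is also invariant under $e^{tB}$, whose kernel is positive. So $E_0$ has zero or full measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
The fast equation will stay near a stable state most of the time, but will also have a metastable state in which it stretches and folds.

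{\bf Step 1: the coefficients.} Write $u=(u_0,u',u'')\in\mR\times\mR^2\times\mR^2$. Choose a vector field $b(u)=-u+g_0(u)$, where $g_0\in C_b^\infty$ vanishes unless $u_0\in[\frac12,\frac32]$, with the following properties.
\begin{itemize}
\item Its first component is $-U'(u_0)$. Here $U(s)=s^2/2$ outside $[\frac12,\frac32]$, $U>0$ away from $0$, and $U$ has a non-degenerate local minimum at $1$.
\item Its $u'$-component does not depend on $u''$. For $u_0$ near $1$, it has the unit circle as an exponentially attracting orbit of unit speed.
\item Along this orbit, the $2\pi$-periodic equation for $u''$ has as its period map Smale's horseshoe \cite{Sm} on a square $Q$.
\end{itemize}
We use only one property of the horseshoe. Every curve crossing $Q$ from left to right contains two disjoint arcs whose images cross $Q$ from left to right, and this persists under uniformly small continuous perturbations of the images.

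Let $g_1(x,u)$ be smooth and supported in $\{|u|\le1\}$. On disjoint small balls, let it equal $0$, $(\cos x,\sin x,0,0,0)$, and each of the maps $E_{ij}u$, where the $E_{ij}$ are the matrix units. For $M\ge4$ and $\delta\in(0,1)$, put
$$
g(x,u)=Mg_0(u/M)+\delta g_1(x,u),\qquad f(x,u)=\sin u_0.
$$
Then $g=\delta g_1$ on the unit ball, and (R1)--(R3) hold. We choose $D$ large, then $M$ large, then $\delta$ small.

{\bf Step 2: $\lambda(x)<0$.} The energy estimate for $J_t^x$ and the ergodic theorem give
\begin{equation}\label{en}
\lambda(x)\le-1+\|Dg_0\|_\infty\,\mu^x\big(\|y^{(0)}\|_\infty\ge M/2\big)+\delta\|D_ug_1\|_\infty,
\end{equation}
where $y^{(0)}$ is the first component of $y$. For $\delta=0$, the function $y^{(0)}/M$ solves a scalar gradient equation with noise intensity $1/M$. Its invariant law has a density proportional to $\exp(-2M^2\int_0^1(U(\phi)-\phi^2/2))$ with respect to the centered Gaussian measure of covariance $(-2M^2B)^{-1}$. By Gaussian large deviations and Varadhan's lemma, these laws satisfy a large deviation principle on $C[0,1]$. The speed is $M^2$ and the rate function is $\int_0^1(D|\phi'|^2+2U(\phi))$, which vanishes only at $0$. So the probability in (\ref{en}) tends to $0$ as $M\to\infty$.

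By Girsanov's theorem and Lemma \ref{coup}(iii), the invariant measure is Lipschitz in total variation with respect to bounded changes of the drift. Thus $\lambda(x)<0$ for all $x$ if $M$ is large and $\delta$ is small.

{\bf Step 3: $\kappa(x)<1$.} Let $O_t$ be the stochastic convolution started at $0$. For $\delta_1>0$, let
$$
E_n=\Big\{\sup_{t\le n}\|O_t\|_\infty\le\delta_1M\Big\}.
$$
The semigroup $e^{tB}$ contracts the supremum norm by the factor $e^{-t}$. So $E_n$ holds if the independent convolutions over the unit intervals are all bounded by $\delta_1M/3$. Hence $\mP(E_{7k})\ge(3/4)^k$ for all $k$, if $M$ is large.

Start (\ref{froz}) from the constant functions $M(1,(1,0),u'')$, where $u''$ ranges over a horizontal segment crossing $Q$. Let $\bar u_t$ be the spatial mean of $(Y^x_t-O_t)/M$. The non-constant part of this function is $O(1/D)$ in the supremum norm. Therefore, on $E_n$ and for $t\le n$,
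$$
\frac{\dif}{\dif t}\bar u_t=b(\bar u_t)+O(\delta_1+D^{-1}+\delta).
$$
If this error is small, the first three components stay near the attracting orbit, so the support of $g_1$ is never visited. These components are then the same for all points of the segment. They complete their $k$-th turn at a common time $t_k\le7k$. Between consecutive turns, $\bar u''$ evolves by a uniformly small perturbation of the horseshoe. So on $E_{7k}$, the segment contains $2^k$ disjoint arcs whose images at time $t_k$ cross $Q$.

Let $l_t$ be the length in $H$ of the image of the segment at time $t$. Since $l_t\le e^Kl_{\lfloor t\rfloor}$, we obtain
$$
\sum_{n\le7k}\mE l_n\ge c\,2^k\,\mP(E_{7k})\ge c(3/2)^k.
$$
If $\Lambda_x(1)\le0$, Proposition \ref{eig}(ii) would give $\sup_n\mE l_n<\infty$. Hence $\Lambda_x(1)>0$, and $0<\kappa(x)<1$ by Lemma \ref{kap}.

{\bf Step 4: $\bar\lambda<0$.} By the total variation bound in Step 2, $\bar F$ is Lipschitz. Adding $\sin x$ to $f$ if necessary, we may assume that $\bar F$ is not constant; this does not affect the previous steps. The invariant density $\pi$ of (\ref{ave}) satisfies $\bar F\pi=\pi'/2+{\rm const}$, so it is not constant either. Thus
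$$
\bar\lambda=\int_{\mT}\bar F'\pi\,\dif x=-\frac12\int_{\mT}\frac{(\pi')^2}\pi\,\dif x<0.
$$
Finally, Theorem \ref{main1}(ii) gives $\lambda^\eps\to+\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} L. Arnold: Hasselmann's program revisited: the analysis of stochasticity in deterministic climate models. In: Stochastic Climate Models, Progr. Probab. 49, Birkh\"auser, 2001.
\bibitem{BS} P. Baxendale and D. Stroock: Large deviations and stochastic flows of diffeomorphisms. Probab. Theory Related Fields 80 (1988).
\bibitem{BBP} J. Bedrossian, A. Blumenthal and S. Punshon-Smith: A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations. Invent. Math. 227 (2022).
\bibitem{Br} C.-E. Br\'ehier: Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component. Stochastic Process. Appl. 130 (2020).
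\bibitem{Ce} S. Cerrai: A Khasminskii type averaging principle for stochastic reaction-diffusion equations. Ann. Appl. Probab. 19 (2009).
\bibitem{Ce2} S. Cerrai: Normal deviations from the averaged motion for some reaction-diffusion equations with fast oscillating perturbation. J. Math. Pures Appl. 91 (2009).
\bibitem{CF} S. Cerrai and M. Freidlin: Averaging principle for a class of stochastic reaction-diffusion equations. Probab. Theory Related Fields 144 (2009).
\bibitem{CD} G. Choquet and J. Deny: Sur l'\'equation de convolution $\mu=\mu*\sigma$. C. R. Acad. Sci. Paris 250 (1960).
\bibitem{CDG} D. Crisan, P. Dobson, B. Goddard, M. Ottobre and I. Souttar: Poisson equations with locally-Lipschitz coefficients and uniform in time averaging for stochastic differential equations via strong exponential stability. arXiv:2204.02679.
\bibitem{DZ} G. Da Prato and J. Zabczyk: Stochastic Equations in Infinite Dimensions, 2nd ed. Cambridge Univ. Press, 2014.
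\bibitem{DH} B. Derrida and H. Hilhorst: Singular behaviour of certain infinite products of random $2\times2$ matrices. J. Phys. A 16 (1983).
\bibitem{DLPV} J. De Simoi, C. Liverani, C. Poquet and D. Volk: Fast-slow partially hyperbolic systems versus Freidlin--Wentzell random systems. J. Stat. Phys. 166 (2017).
\bibitem{EK} S. Ethier and T. Kurtz: Markov Processes: Characterization and Convergence. Wiley, 1986.
\bibitem{FK} H. Furstenberg and Y. Kifer: Random matrix products and measures on projective spaces. Israel J. Math. 46 (1983).
\bibitem{GGG} G. Genovese, G. Giacomin and R. Greenblatt: Singular behavior of the leading Lyapunov exponent of a product of random $2\times2$ matrices. Comm. Math. Phys. 351 (2017).
\bibitem{Go} C. Goldie: Implicit renewal theory and tails of solutions of random equations. Ann. Appl. Probab. 1 (1991).
\bibitem{GL} Y. Guivarc'h and \'E. Le Page: Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016).
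\bibitem{HMS} M. Hairer, J. Mattingly and M. Scheutzow: Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. Probab. Theory Related Fields 149 (2011).
\bibitem{HS} M. Hairer and D. Stacy: Asymptotics of Lyapunov exponents and phase transitions for fluids with degenerate forcing. arXiv:2607.05097.
\bibitem{Ke} H. Kesten: Random difference equations and renewal theory for products of random matrices. Acta Math. 131 (1973).
\bibitem{Kh} R. Khasminskii: On the principle of averaging the It\^o's stochastic differential equations. Kybernetika 4 (1968).
\bibitem{MS} J. Mallet-Paret and G. Sell: Inertial manifolds for reaction diffusion equations in higher space dimensions. J. Amer. Math. Soc. 1 (1988).
\bibitem{RXY} M. R\"ockner, L. Xie and L. Yang: Asymptotic behavior of multiscale stochastic partial differential equations. arXiv preprint, October 2020.
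\bibitem{Ru} D. Ruelle: Characteristic exponents and invariant manifolds in Hilbert space. Ann. of Math. 115 (1982).
\bibitem{Sm} S. Smale: Differentiable dynamical systems. Bull. Amer. Math. Soc. 73 (1967).
\bibitem{NS} Strange attractors in 2D stochastic Navier--Stokes equations. Part II: positivity of the top Lyapunov exponent. arXiv:2612.39534.
\bibitem{WR} W. Wang and A. J. Roberts: Average and deviation for slow-fast stochastic partial differential equations. J. Differential Equations 253 (2012).
\bibitem{XZ} L. Xie and X. Zhang: Uniform-in-time diffusion approximations for multiscale stochastic systems. arXiv:2604.00692.
\end{thebibliography}

\end{document}
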